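# Gagliardo–Nirenberg and Sobolev extremals on manifolds with small holes: optimal remainders and sharp stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mukherjee and Sarkar proved uniqueness, local stability and first-order asymptotics for the subcritical Dirichlet Gagliardo–Nirenberg problem on a closed manifold with a smooth hole of small capacity. We extend uniqueness to arbitrary compact holes, to the critical Sobolev exponent, and to all critical points below a fixed level. We prove a global stability inequality and determine its best constant to first order. We then improve the remainders in the expansions of the sharp constant and of the extremal to their optimal order in every dimension. For the sharp constant we also compute the best coefficient of the remainder over all holes. It is attained asymptotically by geodesic balls.

## 1. Introduction

### 1.1 Setting

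Let $(N,g)$ be a smooth closed connected Riemannian manifold of dimension $n\ge2$ and volume $V$. Integrals and $L^r$ norms on $N$ use the probability measure $m=\mathrm{vol}/V$ unless another measure is displayed. Write
$$\langle f\rangle=\int f,\qquad E(f)=\int|\nabla f|^2,\qquad \|f\|_H^2=\|f\|_2^2+E(f).$$
Put $p=2^*=2n/(n-2)$ if $n\ge3$. If $n=2$, fix any finite $p\ge6$. For $2<q\le p$ set
$$\beta=\frac{n(q-2)}2,\quad \alpha=q-\beta,\quad \theta=\frac\beta q\in(0,1],\quad G(f)=G_q(f)=\|f\|_2^{2-2/\theta}\|f\|_q^{2/\theta},$$
with $G(0)=0$. Fix a constant $S$ such that
$$G_p(f)\le S\,E(f)\qquad\text{for all } f\in H^1(N;\mathbb C)\text{ with }\langle f\rangle=0.\tag{1}$$
For $n\ge3$ this is the Sobolev–Poincaré inequality. For $n=2$ it follows from the Gagliardo–Nirenberg and Poincaré inequalities.

For a compact set $K\subsetneq N$, let $H_K$ be the closure of $C_c^\infty(N\setminus K;\mathbb C)$ in $H^1(N)$, and put
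$$\lambda=\lambda_K=\inf_{H_K\setminus\{0\}}\frac{E(f)}{\|f\|_2^2},\qquad \sigma=\sigma_K=\inf_{H_K\setminus\{0\}}\frac{E(f)}{G(f)}.$$
We call $K$ a *hole* if $\lambda_K>0$. We assume no regularity of $K$, and $N\setminus K$ may be disconnected. The Gagliardo–Nirenberg quotient and its sharp constant are
$$W(f)=\frac{\|f\|_{L^q(\mathrm{vol})}^q}{\|f\|_{L^2(\mathrm{vol})}^\alpha\|\nabla f\|_{L^2(\mathrm{vol})}^\beta}=V^{1-q/2}\Big(\frac{G(f)}{E(f)}\Big)^{\beta/2},\qquad C_K=\sup_{H_K\setminus\{0\}}W=V^{1-q/2}\sigma^{-\beta/2}.$$
The mean-zero capacity is $\operatorname{cap}(K)=V\inf\{E(f):f\in H_K,\ \langle f\rangle=1\}$. Define the remainders $R_K$ and $R_K^{\rm cap}$ by
$$C_K=V^{1-q/2}\lambda^{-\beta/2}(1+R_K)=V^{1-\alpha/2}\operatorname{cap}(K)^{-\beta/2}(1+R_K^{\rm cap}).$$
If $\lambda<1/S$, the first Dirichlet eigenvalue is simple (see §4). Let $\varphi_K\ge0$ be its eigenfunction, with $\|\varphi_K\|_2=1$.

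### 1.2 Previous results

Christianson, Marzuola, Metcalfe and Taylor [CMMT] asked whether the supremum of $W$ is attained on compact manifolds with boundary. To my knowledge, the best result for small holes is that of Mukherjee and Sarkar [MS, Theorem A].

They assume that $q$ is fixed and subcritical, that $K$ is the closure of a smooth open set and has connected complement, and that $\lambda<\lambda_0(N,q)$. They prove that there is a unique nonnegative normalized extremal $u_K$, and that
$$R_K,\ R_K^{\rm cap}=O(\lambda),\quad \|u_K-\varphi_K\|_H=O(\lambda^{3/2}),\quad E(u_K)-\lambda=O(\lambda^3),\quad \frac{C_K}{W(\varphi_K)}-1=O(\lambda^2).\tag{2}$$
They also prove $\|f-u_K\|_H^2\le C\lambda\delta$ for nonnegative normalized $f$ with small deficit $\delta=1-W(f)/C_K$.

The relation between $\lambda$ and capacity is due to Courtois [Co]. Finer expansions for the linear problem with shrinking holes of fixed shape appear, for example, in [ABLM, AGL]. Stability inequalities of the type below originate with Bianchi and Egnell [BE]. For related inequalities on closed manifolds without holes, see [NP, WZ].

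### 1.3 New results

**Theorem 1 (uniqueness and sharp global stability).** There is $B<\infty$, depending only on $n,p,S$, such that the following holds with $s_0=1/(2B)$, for every $q\in(2,p]$ and every hole with $\lambda\le s_0$.

(a) The constant $C_K$ is attained. The extremals are the nonzero complex multiples of one function $u_K\ge0$ with $\|u_K\|_2=1$. Every critical point of $E/G$ on $H_K\setminus\{0\}$ with value at most $s_0$ is an extremal.

(b) For every $f\in H_K$,
$$E(f)-\sigma G(f)\ge(1-B\lambda)\inf_{c\in\mathbb C}E(f-cu_K).\tag{3}$$

(c) Let $b_K$ be the largest constant that can replace $1-B\lambda$ in (3). For fixed $N$ and $q$, uniformly over holes as $\lambda\to0$,
$$b_K=1-(\kappa+o(1))\lambda,\qquad \kappa=\sup_{\substack{f\in H^1(N)\\ f\text{ nonconstant}}}\frac{G(f)-|\langle f\rangle|^2}{E(f)}\in(0,\infty).$$

The threshold $s_0$ does not depend on $q\in(2,p]$, and the Sobolev exponent is included when $n\ge3$.

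For example, on the unit sphere with $q=2^*$ one has $\kappa=\frac{n+2}{n(n-2)}$. The upper bound follows from the sharp Sobolev inequality $\|f\|_{2^*}^2\le\|f\|_2^2+\frac4{n(n-2)}E(f)$ and Poincaré's inequality. The lower bound follows by taking $f=1+\varepsilon x_1$ with $\varepsilon\to0$.

Next define
$$\rho_n(\lambda)=\begin{cases}\lambda^2,&n\le3,\\ \lambda^2\log(1/\lambda),&n=4,\\ \lambda^{n/(n-2)},&n\ge5,\end{cases}\qquad \tau_n(\lambda)=\begin{cases}\lambda^2,&n\le5,\\ \lambda^2\log(1/\lambda),&n=6,\\ \lambda^{(n+2)/(n-2)},&n\ge7.\end{cases}$$

**Theorem 2 (optimal remainders).** Let $q\in(2,p]$. There are $\lambda_0>0$ and $C$, depending only on $n,p,q,S$, such that every hole with $\lambda\le\lambda_0$ satisfies
$$0\le R_K\le C\rho_n(\lambda),\qquad 0\le R_K^{\rm cap}\le C\rho_n(\lambda),\tag{4}$$
$$\|u_K-\varphi_K\|_H^2\le C\lambda^2\tau_n(\lambda),\quad 0\le E(u_K)-\lambda\le C\lambda^2\tau_n(\lambda),\quad 0\le\frac{C_K}{W(\varphi_K)}-1\le C\lambda\tau_n(\lambda).\tag{5}$$
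All five rates are optimal on every $N$ and for every $q$. For $K=\overline B(x,r)$, with $x$ arbitrary and $r$ small, each quantity is also bounded below by a positive multiple of its stated rate.

Since $\rho_n$ and $\tau_n$ are $o(\lambda)$, this improves every estimate in (2) in every dimension. For $n=2,3$ the exponents $1,\frac32,3,2$ in (2) become $2,2,4,3$.

To state the best coefficient, let $e_j$ ($j\ge1$) be a real $L^2(m)$-orthonormal basis of mean-zero eigenfunctions of $-\Delta$ on $N$, with eigenvalues $\Lambda_j$. For $k>n/2$ the function
$$\zeta_k(x)=\sum_{j\ge1}\frac{e_j(x)^2}{\Lambda_j^k}$$
is continuous, by the Sobolev embedding of $H^k$ into a Hölder space. It is positive, because $e_j(x)=0$ for all $j$ would force $f(x)=\langle f\rangle$ for all smooth $f$. For $n\ge3$ put
$$\omega=|\mathbb S^{n-1}|,\qquad \gamma_N=\frac{\omega}{nV}\Big(\frac V{(n-2)\omega}\Big)^{n/(n-2)},\qquad F(t)=(1-t)-(1-t)^{q-1}.$$

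**Theorem 3 (the best second term).** Fix $N$ and $q\in(2,p]$. Uniformly over all holes as $\lambda\to0$,
$$R_K\le(A+o(1))\,\rho_n(\lambda),\qquad A=\begin{cases}\dfrac{q(q-2)}2\max_N\zeta_2,&n=2,3,\\[2mm] \dfrac{q(q-2)V}{32\pi^2},&n=4,\\[2mm] q\gamma_N\displaystyle\int_0^1F(t)\,t^{-n/(n-2)}\,dt,&n\ge5.\end{cases}$$
The constant $A$ cannot be lowered:

- If $n\ge4$, then $R_K\sim A\rho_n(\lambda)$ for $K=\overline B(x,r)$ as $r\to0$, for every $x$.
- If $n\le3$, then $R_K\sim\frac{q(q-2)}2\zeta_2(x)\lambda^2$ for holes of any shape that shrink to a point $x$.

Moreover, if $n\le5$, then $E(u_K-\varphi_K)\le\big((2q/n)^2\max\zeta_3+o(1)\big)\lambda^4$ for all holes. For holes shrinking to $x$ one has $E(u_K-\varphi_K)\sim(2q/n)^2\zeta_3(x)\lambda^4$.

Here "shrinking to $x$" means $K\subset \overline B(x,r)$ with $r\to0$. For $n\ge6$ we determine the optimal order in (5), but not the best coefficient.

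**Method.** The idea of deducing uniqueness from convexity and the spectral gap of $N$ comes from [MS]. We apply it along mean-zero directions, where it gives a global inequality and makes compactness arguments unnecessary. The optimal rates come from a reduction to the first eigenfunction and from bounds on its distribution function that are uniform in the hole. These bounds use the classical truncation methods of Stampacchia [St] and Maz'ya [Ma], and symmetrization in the spirit of Talenti [Ta].

## 2. A Taylor estimate

In §§2–3, constants depend only on $n,p,S$ unless stated otherwise. Hölder's inequality gives
$$\|f\|_2^2\le G_q(f)\le G_p(f),\qquad \|f\|_p^2\le G_p(f).$$
Thus (1) implies $\|f-\langle f\rangle\|_p^2\le SE(f)$, $\|f\|_p\le C\|f\|_H$ and $\Lambda_j\ge1/S$. With $\vartheta=n(\frac12-\frac1p)$, it also gives
$$\|f\|_p\le\|f\|_2^{1-\vartheta}\big(|\langle f\rangle|^\vartheta+(SE(f))^{\vartheta/2}\big).$$
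Hence, for some $B_0$,
$$G(f)\le B_0\big(|\langle f\rangle|^2+E(f)\big)\qquad(f\in H^1(N)).\tag{6}$$
In particular $0<\sigma\le\lambda$ for every hole.

We regard $H^1(N;\mathbb C)$ as a real Hilbert space. Since $2<q\le p$, the functional $G$ is $C^2$ away from $0$. Put
$$\mathcal A=\{u\in H^1(N)\setminus\{0\}:E(u)\le|\langle u\rangle|^2\},\qquad Q(u,z)=G(u+z)-G(u)-G'(u)z.$$
Every element of $\mathcal A$ has nonzero mean.

**Lemma 4.** There are $B_1=B_1(n,p,S)$ and $B_2=B_2(n,p,q,S)$ such that
$$-B_2\|z\|_H^2\le Q(u,z)\le B_1\|z\|_H^2\qquad\text{for all }u\in\mathcal A,\ z\in H^1(N).$$

*Proof.* We first bound the derivatives of $G$ at points $w$ with $\|w\|_2=1$ and $\|w\|_H\le C$. For $s\in\{2,q\}$ let $\mathcal L_s(w)=\log\|w\|_s^2$ and
$$a_s=\int|w|^s,\qquad b_s=\int|w|^{s-2}\operatorname{Re}(\bar wz),\qquad c_s=\int|w|^{s-2}|z|^2.$$
The derivatives in the direction $z$ satisfy
$$\mathcal L_s'=2b_s/a_s,\qquad \mathcal L_s''\le2(s-1)c_s/a_s-2s(b_s/a_s)^2,$$
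with equality for $s=2$. Convexity of $s\mapsto t^s$ gives
$$\log t\le\frac{t^{q-2}-1}{q-2}\le\frac{t^{p-2}-1}{p-2}\qquad(t>0).$$
Hence $t^{q-2}-1\le C(q-2)t^{p-2}$ and $t|t^{q-2}-1|\le C(q-2)(1+t^{p-1})$. By Hölder's inequality,
$$1\le a_q\le1+C(q-2),\qquad |b_q-b_2|\le C(q-2)\|z\|_p,\qquad c_q\le c_2+C(q-2)\|z\|_p^2.$$
It follows that $|\mathcal L_q'-\mathcal L_2'|\le C(q-2)\|z\|_p$ and $\mathcal L_q''-\mathcal L_2''\le C(q-2)\|z\|_p^2$.

Now $\log G=\mathcal L_2+(\mathcal L_q-\mathcal L_2)/\theta$, where $(q-2)/\theta=2q/n\le 2p/n$. Also $G(w)\le C$ by (6). Therefore
$$|G'(w)z|\le C\|z\|_H,\qquad G''(w)[z,z]\le C\|z\|_H^2.$$
Hölder's inequality also gives $|G''(w)[z,z]|\le C_q\|z\|_H^2$, with a constant that may depend on $q$.

Since $Q(cu,cz)=|c|^2Q(u,z)$ for $c\in\mathbb C\setminus\{0\}$, we may assume $\langle u\rangle=1$. Then $1\le\|u\|_2\le\|u\|_H\le C$.

If $\|z\|_H\le\frac12$, every $w$ on the segment from $u$ to $u+z$ satisfies $\|w\|_H\le C\|w\|_2$. As $G''$ is homogeneous of degree zero, Taylor's formula gives both bounds. If $\|z\|_H\ge\frac12$, each of the three terms of $Q(u,z)$ has absolute value at most $C\|z\|_H^2$, by (6) and the bound on $G'$. ∎

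## 3. Proof of Theorem 1

Take $B=\max\{(1+S)B_1,2B_0\}$ and $s_0=1/(2B)$, and put $D_s=E-sG$. By (6),
$$f\ne0,\quad E(f)\le2s_0G(f)\quad\Longrightarrow\quad f\in\mathcal A.\tag{7}$$
By Lemma 4, for $s\geq 0$, $u\in\mathcal A$ and $\langle z\rangle=0$,
$$D_s(u+z)\ge D_s(u)+D_s'(u)z+(1-Bs)E(z).\tag{8}$$

**Existence.** Let $f_k\in H_K$ be a minimizing sequence for $E/G$. Since $\sigma\le s_0$, by (7) we may assume $\langle f_k\rangle=1$ and $E(f_k)\le1$. Then $G(f_k)\le 2B_0$, so $D_\sigma(f_k)\to0$.

The midpoint $u=(f_k+f_l)/2$ belongs to $\mathcal A$, and $D_\sigma(u)\ge0$. Apply (8) with $z=\pm(f_k-f_l)/2$ and add the two inequalities:
$$D_\sigma(f_k)+D_\sigma(f_l)\ge\tfrac14E(f_k-f_l).$$
So $(f_k)$ is Cauchy in $H^1$. Its limit has mean one and is an extremal.

**Uniqueness and stability.** Let $w$ be a critical point of $E/G$ with value $s\le s_0$. By (7), $w\in\mathcal A$. Every nonzero complex multiple $cw$ satisfies $D_s(cw)=0$ and $D_s'(cw)=0$ on $H_K$.

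Given $f\in H_K$, put $c=\langle f\rangle/\langle w\rangle$, so that $f-cw$ has mean zero. Using (8) if $c\neq0$ and (6) if $c=0$, we get
$$D_s(f)\ge(1-Bs)\,E(f-cw).\tag{9}$$
Thus $D_s\ge0$ on $H_K$. Hence $s=\sigma$ and $w$ is an extremal. By (9), every extremal is a multiple of $w$. Since $|w|$ is also an extremal, we can take $u_K=|w|/\|w\|_2$. This proves (a). Part (b) follows from (9) and $\sigma\le\lambda$.

By (6) and (7), $E(u_K)=\sigma G(u_K)\le2B_0\lambda$. Poincaré's inequality then gives
$$\|u_K-1\|_H\le C\lambda^{1/2}.\tag{10}$$

**The best stability constant.** Fix $N$ and $q$. Lemma 4 at $u=1$, together with (6), shows that $\kappa<\infty$. The bound $G(f)\ge\|f\|_2^2$ shows that $\kappa>0$.

Write $u=u_K$. By (10), $G(u)\to1$ as $\lambda\to0$. Since $\lambda/G(u)\le\sigma\le\lambda$, we have $\sigma\sim\lambda$.

Let $Z$ consist of those $z\in H_K$ whose real and imaginary parts are $E$-orthogonal to $u$. Every $f\in H_K$ has the form $cu+z$ with $z\in Z$, and then $\inf_{c'}E(f-c'u)=E(z)$.

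For $z\in Z$, the Euler equation gives $G'(u)z=G'(u)(iz)=0$. Since $G'(1)z=2\operatorname{Re}\langle z\rangle$ and $G'$ is continuous at $1$, we obtain, uniformly on $Z$,
$$|\langle z\rangle|=o(1)\|z\|_H,\qquad\text{and hence}\qquad\|z\|_H^2\le CE(z).\tag{11}$$
Also $Q(u,z)=G(u+z)-G(u)$ and $D_\sigma(u+z)=E(z)-\sigma Q(u,z)$. By homogeneity, and by continuity for the case $c=0$,
$$b_K=1-\sigma\kappa_K,\qquad\kappa_K=\sup_{z\in Z\setminus\{0\}}\frac{Q(u,z)}{E(z)}.$$
It remains to show that $\kappa_K\to\kappa$.

*Upper bound.* Expanding $G(1+tz)\le|1+t\langle z\rangle|^2+\kappa t^2E(z)$ at $t=0$ gives
$$\tfrac12G''(1)[z,z]\le|\langle z\rangle|^2+\kappa E(z).$$
Let $\varepsilon>0$. By continuity of $G''$ at $1$, there is $\eta>0$ such that, for small $\lambda$ and $\|z\|_H\le\eta$,
$$Q(u,z)\le|\langle z\rangle|^2+\kappa E(z)+\varepsilon\|z\|_H^2.$$
For $z\in Z$ with $\|z\|_H\ge\eta$, apply the definition of $\kappa$ to $u+z$ and use $\langle u\rangle^2\le1\le G(u)$:
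$$Q(u,z)\le\kappa E(z)+\kappa E(u)+2|\langle z\rangle|+|\langle z\rangle|^2=\kappa E(z)+o(1)\|z\|_H^2.$$
With (11), these two bounds give $\limsup\kappa_K\le\kappa$.

*Lower bound.* Fix a smooth nonconstant $f$ with $\langle f\rangle\ne0$. Then $fu\in H_K$ and $fu\to f$ in $H^1$. Write $fu=cu+z$ with $z\in Z$. Since $E(z)\le E(fu)$ is bounded, (11) gives $\langle z\rangle\to0$. Therefore $c\to\langle f\rangle$ and $E(z)=E(fu)-|c|^2E(u)\to E(f)$. Testing $\kappa_K$ with $z/c$ gives
$$\kappa_K\ge\frac{G(fu)-|c|^2G(u)}{E(z)}\longrightarrow\frac{G(f)-|\langle f\rangle|^2}{E(f)}.$$
Such $f$ are dense in $H^1(N)$, so $\liminf\kappa_K\ge\kappa$. ∎

**Remark.** Inequality (9) contains the stability estimate of [MS]. Fix $q$, let $\lambda$ be small, and let $f\ge0$ satisfy $\|f\|_2=1$ and $\delta=1-W(f)/C_K\le\frac12$. Then $\sigma G(f)=(1-\delta)^{2/\beta}E(f)$. By (6) and (7), $E(f)\le C_q\lambda$, so $D_\sigma(f)\le C_q\lambda\delta$. Now (9) gives $\|f-cu_K\|_H^2\le C_q\lambda\delta$ with $c>0$, and $|c-1|\le\|f-cu_K\|_2$.

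## 4. The first eigenfunction

From now on functions are real, $q$ is fixed, and $\lambda$ is small. In §§4–5, constants and smallness conditions depend only on $n,p,q,S$. Put $\ell=p/2>1$.

As in [MS], every two-dimensional subspace of $H_K$ contains a nonzero function of mean zero. So the second Dirichlet eigenvalue is at least $1/S$. Writing $\varphi=\varphi_K$, we get
$$\|z\|_2^2\le SE(z)\qquad\text{on }X=\Big\{z\in H_K:\int z\varphi=0\Big\}.\tag{12}$$
If $w\in H^1(N)$ vanishes on a set of measure at least $\frac12$, then $|\langle w\rangle|\le2\|w-\langle w\rangle\|_p$. Hence for such $w$,
$$\|w\|_p^2\le9S\,E(w).\tag{13}$$
We also use that a Lipschitz function of $\varphi$ which vanishes at $0$ belongs to $H_K$.

**Lemma 5.** The number $M=\|\varphi\|_\infty$ satisfies $1\le M\le1+C\lambda$. Put $h=1-\varphi/M\in[0,1]$ and $\mu(t)=m\{h>t\}$. Then
$$\int_{\{s<h<t\}}|\nabla h|^2\le\lambda(t-s)\qquad(0\le s<t\le1),\tag{14}$$
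$$\mu(t)\le C(\lambda/t)^\ell\qquad(0<t\le1).\tag{15}$$

*Proof.* Let $a\ge0$ be a median of $\varphi$. For $k\ge a$ put $w=(\varphi-k)_+$, $y(k)=\int w$ and $v(k)=m\{\varphi>k\}$. Then $y$ is Lipschitz and $y'=-v$ almost everywhere.

Testing the eigenvalue equation with $w$ gives $E(w)=\lambda(\|w\|_2^2+ky)$. By (13), for $18S\lambda\le1$ we get $\|w\|_p^2\le18S\lambda ky$. Since $y\le\|w\|_pv^{1-1/p}$,
$$y(k)\le18S\lambda k\,v(k)^\chi,\qquad\chi=2-2/p>1.$$
In particular $a>0$, since otherwise $\int\varphi=y(0)=0$.

Put $\varepsilon=36S\lambda a$. On $[a,2a]$ we have $y\le\varepsilon(-y')^\chi$, and $y(a)\le\varepsilon$. So $(y/\varepsilon)^{1-1/\chi}$ is at most $1$ at $k=a$, and its derivative is at most $-(1-1/\chi)/\varepsilon$ as long as $y>0$. Thus $y$ vanishes at $a+\varepsilon\chi/(\chi-1)$, which is below $2a$ for small $\lambda$. This gives $M\le a(1+C_0\lambda)$, and therefore
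$$\mu(C_0\lambda)\le m\{\varphi<a\}\le\tfrac12.$$

Testing the equation for $1-h=\varphi/M$ with $\min\{(t-h)_+,t-s\}\in H_K$ gives (14).

Now take $s=C_0\lambda$ and $t\ge2s$, and apply (13) to $\min\{(h-s)_+,t-s\}$. By (14),
$$(t-s)^2\mu(t)^{2/p}\le9S\lambda(t-s).$$
This proves (15) for $t\ge2s$. For $t<2s$ it follows from $\mu\le1$.

Integrating $\mu\le\min\{1,C(\lambda/t)^\ell\}$ gives $\int h\le C\lambda$. Hence $1\ge M^{-2}=\int(1-h)^2\ge1-C\lambda$. ∎

It follows that $|\varphi-1|\le h+C\lambda$. The layer-cake formula gives, for each fixed $r\ge1$,
$$\int h^r+\int|\varphi-1|^r\le C_r\begin{cases}\lambda^r,&r<\ell,\\ \lambda^\ell\log(1/\lambda),&r=\ell,\\ \lambda^\ell,&r>\ell.\end{cases}\tag{16}$$

**Lemma 6.** For all $z\in H^1(N)$, one has $\int h|z|\le C\tau_n(\lambda)^{1/2}\|z\|_H$.

*Proof.* Let $p'=p/(p-1)$. If $n\le5$, then $p'<\ell$ and (16) gives $\|h\|_{p'}\le C\lambda$. If $n\ge7$, then $p'>\ell$ and $\|h\|_{p'}^2\le C\lambda^{p-1}=C\tau_n(\lambda)$. In both cases Hölder's inequality proves the claim.

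Let $n=6$, so that $p=3$ and $\ell=3/2$. Assume $\|z\|_H=1$ and put $v(t)=m\{|z|>t\}$. Following Maz'ya, consider $z_k=\min\{(|z|-2^k)_+,2^k\}$ for $k\in\mathbb Z$. These truncations satisfy $\sum_k\|z_k\|_H^2\le1$, so
$$\int_0^\infty t\,v(t)^{2/3}\,dt\le C\sum_k4^kv(2^{k+1})^{2/3}\le C\sum_k\|z_k\|_3^2\le C.$$
By (15), the integral of $h$ over a set of measure $v$ is at most $\int_0^1\min\{v,\mu(s)\}\,ds\le\min\{v,C\lambda v^{1/3}\}$. Consequently
$$\int h|z|\le C\lambda+C\lambda\int_1^{1/\lambda}v(t)^{1/3}\,dt+\int_{1/\lambda}^\infty v(t)\,dt.$$
The middle integral is at most $C\sqrt{\log(1/\lambda)}$ by Cauchy–Schwarz. The last is at most $\lambda$, because $v(t)\le t^{-2}$. ∎

## 5. Reduction to the eigenfunction

Define
$$P=\int\varphi^q-1,\qquad Y=\|\varphi-1\|_2^2=2-2\langle\varphi\rangle,\qquad T=\sup_{z\in X\setminus\{0\}}\frac{\big(\int\varphi^{q-1}z\big)^2}{E(z)}.$$
Let $\Psi(s)=s^q-1-\frac q2(s^2-1)$. Then $P=\int\Psi(\varphi)$. Since $\Psi'(s)=qs(s^{q-2}-1)$, we have $\Psi(s)\asymp(s-1)^2$ on $[0,2]$.

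For $z\in X$ we have $\int\varphi^{q-1}z=\int(\varphi^{q-1}-\varphi)z$, and $|\varphi^{q-1}-\varphi|\le C|\varphi-1|\le C(h+\lambda)$. Thus (12), (16) and Lemma 6 give
$$P\asymp Y\le C\rho_n(\lambda),\qquad T\le CY,\qquad T\le C\tau_n(\lambda).\tag{17}$$

The next proposition identifies each remainder, for every individual hole, in terms of $P$, $Y$ and $T$.

**Proposition 7.** One has $\|u_K-\varphi\|_H^2\asymp\lambda^2T$. Moreover, if $\doteq$ denotes equality up to a factor $1+O(\lambda)$, then
$$R_K\doteq P,\qquad R_K^{\rm cap}\doteq P+\frac\beta2Y,$$
$$E(u_K-\varphi)\doteq E(u_K)-\lambda\doteq\frac{\lambda^2T}{\theta^2},\qquad \frac{C_K}{W(\varphi)}-1\doteq\frac{\beta\lambda T}{2\theta^2}.$$

*Proof.* For small $\lambda$ we have $\varphi\in\mathcal A$. By (10) and (17), $\int u_K\varphi>0$. So a positive multiple of $u_K$ has the form $w=\varphi+z_0$ with $z_0\in X$.

For $z\in X$ we have $E'(\varphi)z=0$ and
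$$G'(\varphi)z=2k\int\varphi^{q-1}z,\qquad k=\theta^{-1}(1+P)^{2/\beta-1}\doteq\theta^{-1}.$$
Put $d_0=D_\sigma(\varphi)=\lambda-\sigma(1+P)^{2/\beta}$. By Lemma 4 and (12), uniformly for all $z\in X$,
$$D_\sigma(\varphi+z)=d_0-2\sigma k\int\varphi^{q-1}z+(1+O(\lambda))E(z).$$
The infimum of the left side over $X$ is $0$, attained at $z_0$. Taking the infimum of the upper and lower quadratic bounds on the right gives $d_0\doteq\sigma^2k^2T$. In particular $d_0=O(\lambda^2)$, so $\sigma\doteq\lambda$ and
$$d_0\doteq\theta^{-2}\lambda^2T.$$
Now apply Lemma 4 at $w\in\mathcal A$, where $D_\sigma$ and $D_\sigma'$ vanish. This gives $d_0=D_\sigma(w-z_0)\doteq E(z_0)$.

We have $u_K=c(\varphi+z_0)$ with $c=(1+\|z_0\|_2^2)^{-1/2}=1+O(E(z_0))$. By orthogonality,
$$E(u_K-\varphi)=c^2E(z_0)+(1-c)^2\lambda,\quad E(u_K)-\lambda=c^2\big(E(z_0)-\lambda\|z_0\|_2^2\big),\quad \|u_K-\varphi\|_2^2=2-2c.$$
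These identities prove the assertions about $u_K$. Next,
$$\frac{C_K}{W(\varphi)}=\Big(1-\frac{d_0}\lambda\Big)^{-\beta/2},\qquad 1+R_K=(1+P)\Big(1-\frac{d_0}\lambda\Big)^{-\beta/2}.$$
The first identity gives the formula for $C_K/W(\varphi)$. The second gives $R_K\doteq P$, since $d_0/\lambda\le C\lambda P$ by (17).

Finally, let $(\varphi_i,\lambda_i)_{i\ge1}$ be the normalized Dirichlet eigenpairs. Then
$$\frac V{\operatorname{cap}(K)}=\sup_{f\in H_K\setminus\{0\}}\frac{\langle f\rangle^2}{E(f)}=\sum_{i\ge1}\frac{\langle\varphi_i\rangle^2}{\lambda_i}.$$
By Bessel's inequality, the terms with $i\ge2$ sum to at most $S(1-\langle\varphi\rangle^2)$. Since $1-\langle\varphi\rangle^2=Y-Y^2/4$, we get $1-V\lambda/\operatorname{cap}(K)\doteq Y$. The formula for $R_K^{\rm cap}$ now follows from
$$1+R_K^{\rm cap}=(1+R_K)\big(\operatorname{cap}(K)/(V\lambda)\big)^{\beta/2}.\qquad∎$$

Proposition 7 and (17) prove the bounds (4) and (5). To prove their optimality and Theorem 3, it remains to estimate $P$ and $T$ sharply. From here on, constants may depend on $N$.

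## 6. Low dimensions

For smooth $\psi\ge0$, test the eigenvalue equation with $\psi\min\{\varphi/\varepsilon,1\}$, discard the nonnegative term containing $|\nabla\varphi|^2$, and let $\varepsilon\to0$. This shows that the distribution
$$\psi\mapsto\lambda\int\varphi\psi-\int\nabla\varphi\cdot\nabla\psi$$
is nonnegative. It is supported in $K$ and has total mass $\lambda\langle\varphi\rangle$. So it equals $\lambda\langle\varphi\rangle\nu$ for a probability measure $\nu$ on $K$. Taking $\psi=e_j$ gives
$$\hat\varphi_j:=\int\varphi e_j=-\frac{\lambda\langle\varphi\rangle}{\Lambda_j-\lambda}\int e_j\,d\nu.$$
By Jensen's inequality, for $k>n/2$ and every hole with small $\lambda$,
$$\sum_j\Lambda_j^{2-k}\hat\varphi_j^2\le(1+C\lambda)\lambda^2\max\zeta_k.\tag{18}$$
If the holes shrink to $x$, then $\lambda\to0$, since points have zero capacity. In that case, for each $j$,
$$\hat\varphi_j/\lambda\to-e_j(x)/\Lambda_j.\tag{19}$$

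**The quantity $P$ for $n\le3$.** On $[0,2]$ we have $\Psi(s)=\frac{q(q-2)}2(s-1)^2+O(|s-1|^{5/2})$. Also $\sum_j\hat\varphi_j^2=Y-Y^2/4$. Since $\ell\ge3$, (16) gives
$$P=\frac{q(q-2)}2\sum_j\hat\varphi_j^2+O(\lambda^{5/2}).$$
By (18) with $k=2$, $P\le(A+o(1))\lambda^2$ uniformly over holes.

Suppose the holes shrink to $x$. The maximum in (18) need only be taken over $K$, and $\max_K\zeta_2\to\zeta_2(x)$. Fatou's lemma and (19) give the matching lower bound. Hence $P\sim\frac{q(q-2)}2\zeta_2(x)\lambda^2$.

**The quantity $T$ for $n\le5$.** For $\xi\in H_K$ put $\Pi\xi=\xi-(\int\xi\varphi)\varphi$. Then $\Pi\xi\in X$ and $E(\Pi\xi)\le E(\xi)$.

Choose $r$ with $p'<r<\min\{2p',\ell\}$. Since $|\varphi-1|\le1$, (16) gives $\|(\varphi-1)^2\|_{p'}\le C\lambda^{r/p'}=o(\lambda)$. Also $P$ and $1-\langle\varphi\rangle$ are $o(\lambda)$, and $\varphi^{q-1}-\varphi=(q-2)(\varphi-1)+O((\varphi-1)^2)$. Therefore
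$$\int\varphi^{q-1}\Pi\xi=\int\big(\varphi^{q-1}-(1+P)\varphi\big)\xi=(q-2)\int(\varphi-\langle\varphi\rangle)\xi+o(\lambda)\|\xi\|_H.\tag{20}$$
By Cauchy–Schwarz, $\big(\int(\varphi-\langle\varphi\rangle)\xi\big)^2\le E(\xi)\sum_j\hat\varphi_j^2/\Lambda_j$. Take $\xi\in X$ and use (12) and (18) with $k=3$:
$$T\le\big((q-2)^2\max\nolimits_K\zeta_3+o(1)\big)\lambda^2.$$

Suppose now that the holes shrink to $x$. Fix a large $J$ and set
$$f=\sum_{j\le J}\frac{e_j(x)}{\Lambda_j^2}e_j,\qquad \xi=f\varphi\in H_K.$$
Then $\xi\to f$ in $H^1$, and $E(f)=\sum_{j\le J}e_j(x)^2/\Lambda_j^3$. By (19),
$$\int(\varphi-\langle\varphi\rangle)\xi=\int\varphi f+O_J(Y)=-\lambda\big(E(f)+o(1)\big).$$
So (20) gives $\liminf T/\lambda^2\ge(q-2)^2E(f)$. Letting $J\to\infty$, we conclude that $T\sim(q-2)^2\zeta_3(x)\lambda^2$.

Recall that $(q-2)/\theta=2q/n$. Proposition 7 now gives the statements of Theorem 3 about $R_K$ for $n\le3$ and about $E(u_K-\varphi_K)$ for $n\le5$. It also gives the optimality of (4) for $n\le3$ and of (5) for $n\le5$.

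## 7. High dimensions

Let $n\ge4$, so that $\ell=n/(n-2)$. We use two known facts.

**(i) Small-volume isoperimetry** (Bérard and Meyer [BM]). For each $\eta\in(0,1)$ there is $v_\eta>0$ with the following property. Every subset of $N$ of measure less than $v_\eta$ has perimeter at least $1-\eta$ times that of the Euclidean ball of the same Riemannian volume. By the standard Pólya–Szegő argument,
$$VE(w)\ge(1-\eta)^2\int_{\mathbb R^n}|\nabla w^*|^2\,dy$$
whenever $0\le w\in H^1(N)$ and $m\{w>0\}<v_\eta$. Here $w^*$ is the Euclidean radial decreasing rearrangement of $w$.

**(ii) The eigenvalue for a small ball.** For $K=\overline B(x,r)$ one has $V\lambda\sim(n-2)\omega r^{n-2}$ as $r\to0$. This is classical; a proof is in [MS, Proposition 5.6 and Lemma 5.8].

**Lemma 8.** For each $\varepsilon>0$ there is $L$ such that, for every hole with $\lambda$ small enough,
$$\mu(t)\le(1+\varepsilon)\gamma_N(\lambda/t)^\ell\qquad(L\lambda\le t<1).$$
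For fixed $x$, one can choose $L$ so that also $\mu(t)\ge(1-\varepsilon)\gamma_N(\lambda/t)^\ell$ on the same range when $K=\overline B(x,r)$ and $r$ is small.

*Proof. Upper bound.* Fix $\eta\in(0,1)$. By (15) there is $L_0$, independent of $K$, such that $\mu(s)<v_\eta$ for $s=L_0\lambda$.

For $s/\eta\le t<1$ take $w=\min\{(h-s)_+,t-s\}$, and define $\varrho$ by $\omega\varrho^n/n=V\mu(t)$. The function $w^*$ has compact support and equals $t-s$ on the ball of radius $\varrho$. That ball has Newtonian capacity $(n-2)\omega\varrho^{n-2}$. By (i) and (14),
$$(1-\eta)^2(n-2)\omega\varrho^{n-2}(t-s)^2\le V\lambda(t-s).$$
Since $t-s\ge(1-\eta)t$, we get $\mu(t)\le(1-\eta)^{-3\ell}\gamma_N(\lambda/t)^\ell$. Now take $\eta$ small.

*Lower bound.* Let $K=\overline B(x,r)$ and let $d$ be the distance to $x$. Near $x$,
$$\Delta d^a=a(a+n-2)d^{a-2}+O(d^a).$$
Put $\Gamma(d)=d^{2-n}-d^{5/2-n}$. There is then a small fixed $\delta<1$ such that $\Delta\Gamma(d)\ge0$ and $\Delta d^2\ge1$ for $0<d\le\delta$.

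On the annulus $r<d<\delta$ we have $\Delta h=\lambda(1-h)\le\lambda$. The function
$$\underline h=r^{n-2}\big(\Gamma(d)-\Gamma(\delta)\big)+\lambda(d^2-\delta^2)$$
satisfies $\Delta\underline h\ge\lambda$ there. Moreover $\underline h\le1=h$ at $d=r$, and $\underline h=0\le h$ at $d=\delta$. The maximum principle and (ii) give
$$h\ge(r/d)^{n-2}(1-\sqrt d)-C_1\lambda\qquad(r\le d\le\delta).$$

For $L\lambda\le t<1$ put $\varrho=r\big((1-\eta)^2/t\big)^{1/(n-2)}$. By (ii), $\varrho\le CL^{-1/(n-2)}$. Choose $L$ so large that
$$\varrho\le\min\{\delta,\eta^2\},\qquad C_1\le\eta L,\qquad \mathrm{vol}\,B(x,\varrho)\ge(1-\eta)\omega\varrho^n/n.$$
For $r\le d<\varrho$ we then have $h\ge t/(1-\eta)-\eta t>t$. On $K$ we have $h=1>t$. Hence $V\mu(t)\ge(1-\eta)\omega\varrho^n/n$. Taking $\eta$ small and using (ii) proves the claim. ∎

**The quantity $P$ for $n\ge4$.** Put $y=\int(1-h)^2-1=M^{-2}-1=O(\lambda)$. By the definition of $\Psi$,
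$$1+P=(1+y)^{-q/2}\Big(1+\frac q2y+\int\Psi(1-h)\Big).$$
Since $\frac d{dt}\Psi(1-t)=qF(t)$, it follows that
$$P=(1+O(\lambda))\,q\int_0^1F(t)\mu(t)\,dt+O(\lambda^2).$$
Here $F\ge0$ and $F(t)=(q-2)t+O(t^2)$. The interval $(0,L\lambda)$ contributes $O(L^2\lambda^2)=o(\rho_n(\lambda))$. On the rest of $(0,1)$ we apply Lemma 8.

If $n\ge5$, then $\ell<2$ and $\int_0^1F(t)t^{-\ell}\,dt$ converges. If $n=4$, then $\int_{L\lambda}^1F(t)t^{-2}\,dt\sim(q-2)\log(1/\lambda)$ and $\gamma_N=V/(32\pi^2)$. Let $\lambda\to0$ and then $\varepsilon\to0$. We obtain $P\le(A+o(1))\rho_n(\lambda)$ for all holes, and $P\sim A\rho_n(\lambda)$ for balls.

By Proposition 7, this completes the proof of Theorem 3 and shows that (4) is optimal.

**The quantity $T$ for $n\ge6$.** Let $K=\overline B(x,r)$. Lemma 8 with $\varepsilon=\frac14$ gives
$$m\{t<h\le2t\}\ge\tfrac18\gamma_N(\lambda/t)^\ell\qquad(L\lambda\le t\le\tfrac18).\tag{21}$$
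Let $0\le\xi\in H_K$, and let $\Pi$ be as in §6. Since $\int(1-h)\Pi\xi=0$ and $\int F(h)\varphi\le C\lambda$,
$$-M^{1-q}\int\varphi^{q-1}\Pi\xi=\int F(h)\Pi\xi\ge\int\big(F(h)-C\lambda\big)\xi.\tag{22}$$

Let $\psi$ equal $1$ on $[1,2]$, vanish outside $[\frac12,4]$, and be continuous and affine on the two remaining intervals. For those $j\ge1$ with $t_j=8^{-j}\ge L\lambda$, put $\xi_j=\psi(h/t_j)\in H_K$. The sets $\{\xi_j>0\}$ are disjoint, and (14) gives $E(\xi_j)\le3\lambda/t_j$.

We have $F(t)\ge ct$ on $[0,\frac12]$. After enlarging $L$, it follows that $F(h)-C\lambda\ge c't_j$ wherever $\xi_j>0$. Set
$$\xi=\sum_jt_j^{2-\ell}\xi_j,\qquad\Sigma=\sum_jt_j^{3-2\ell}.$$
By (21), the right side of (22) is at least $c\lambda^\ell\Sigma$. Also $E(\Pi\xi)\le E(\xi)\le3\lambda\Sigma$. Hence
$$T\ge c\lambda^{2\ell-1}\Sigma=c\lambda^{(n+2)/(n-2)}\Sigma.$$
If $n=6$, then $3-2\ell=0$ and $\Sigma\asymp\log(1/\lambda)$. If $n\ge7$, the term $j=1$ gives $\Sigma\ge c$. In both cases $T\ge c\tau_n(\lambda)$.

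By Proposition 7, the bounds (5) are optimal. This completes the proof of Theorem 2. ∎
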